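\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hq}{\mathcal H}
\newcommand{\Sy}{\mathcal S}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Pfaffian Formulas for Rankin-Cohen Type Operators\\ on Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ and $G$ be Siegel modular forms of degree $n$. Eholzer and Ibukiyama described the covariant bilinear differential operator which raises the weight of $FG$ by $2v$ through a recursion for its coefficients, and asked for a closed solution. We give one for all $n$ and $v$: the symbol is the Pfaffian of an explicit matrix of size $2v$ whose entries are symbols of operators raising the weight by two.

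We also find a Pfaffian formula for the projection onto pluri-harmonic polynomials in a matrix variable of any size. It gives all covariant operators in any number of vector valued forms of weights $\det^{k_i}\otimes\sigma_i$ as soon as $\sum k_i\ge n$.
\end{abstract}

\section{Introduction}

The subject of this paper is the explicit form of the differential operators which send two Siegel modular forms of degree $n$ and weights $d_1/2$ and $d_2/2$ to a form of weight $(d_1+d_2)/2+2v$. By a theorem of T.\ Ibukiyama \cite{Ib99} they correspond to invariant pluri-harmonic polynomials. For $d_1,d_2\ge n$ there is one such operator up to scalars. W.\ Eholzer and T.\ Ibukiyama \cite{EI} wrote its symbol as
\[
 Q_{n,2v}=\sum_{a_0+\dots+a_n=v}C(a)\,P_0^{a_0}\cdots P_n^{a_n},
 \qquad\text{where}\quad \det(R+\lambda R')=\sum_{\alpha=0}^nP_\alpha\lambda^\alpha .
\]
Their main result (Theorem 3.4 of ref.\ \cite{EI}) is a recursion for the $C(a)$, and they left open the problem of solving it in closed form. We show that the solution is
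\begin{equation}\label{intro}
 Q_{n,2v}=\Pf\Big((j-i)\sum_{\alpha=0}^n(-1)^\alpha(d_1-n+\alpha+i+j-1)!\,(d_2-\alpha+4v-3-i-j)!\,P_\alpha\Big),
\end{equation}
where $0\le i<j\le 2v-1$. This gives every $C(a)$ as an explicit finite sum whose length does not depend on $n$, and the proof also determines its sign. The same method yields a closed formula for the operators in any number of vector valued arguments.

Closed expressions for the $C(a)$ were known for $n=1$ (R.\ Rankin \cite{Ra}, H.\ Cohen \cite{Co}), for $n=2$ (Y.\ Choie and W.\ Eholzer \cite{CE}), and for $2v=2,4$ (ref.\ \cite{EI}, the second case being due to D.\ Zagier). Explicit vector valued operators were given by M.\ Miyawaki \cite{Mi} for $n=2$ and by S.\ B\"ocherer and S.\ Nagaoka \cite{BN} for the highest weights $(2,\dots,2,0,\dots,0)$. For general $n$ and $v$ there are several descriptions of a different kind. L.\ Peng and G.\ Zhang \cite{PZ} use the decomposition of polynomials into irreducible components. S.\ Ben Sa\"\i d, J.-L.\ Clerc and K.\ Koufany \cite{BCK} iterate an operator with polynomial coefficients, and J.-L.\ Clerc \cite{Cl} gives a Rodrigues formula. R.\ Nakahama \cite{N1,N2} expresses the operators between holomorphic discrete series by integrals over the bounded domain, and K.\ Ban \cite{Ba} characterises them by Howe duality. In each of these a decomposition, an iteration or an integration remains to be carried out before one reaches the $C(a)$.

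Our tool is an integral of Selberg type. Integration by parts in such integrals goes back to K.\ Aomoto \cite{Ao} and J.\ Kaneko \cite{Ka}, and their evaluation as Pfaffians to N.\ G.\ de Bruijn \cite{dB}. For $R=1$ and diagonal $R'$ the integral behind \eqref{intro} is, after a change of variables, one of those which Kaneko identified with Jacobi polynomials in several variables. We prove an identity for non-commuting matrices which links such integrals directly to pluri-harmonicity, and it is this identity which reaches the vector valued and multilinear operators.

The material is arranged in the following way. Section \ref{basics} fixes the notation and recalls the criterion for covariance. In \S\ref{main} we state three lemmas and the closed formula (Theorem \ref{closed}). Their proofs occupy \S\ref{proofs}, and \S\ref{examples} contains examples. In \S\ref{vector} we treat vector valued and multilinear operators (Theorem \ref{proj}). Section \ref{conclusion} lists what remains open.

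\section{Pluri-harmonic polynomials and covariant operators}\label{basics}

In this section we set up the correspondence between operators and polynomials in the generality needed later. We write $x!=\Gamma(x+1)$ and $(x)_q=x(x+1)\cdots(x+q-1)$.

A polynomial in $X=(x_{i\nu})\in M_{n,d}(\C)$ is \emph{pluri-harmonic} if it is annihilated by all $\Delta_{ij}=\sum_\nu\partial^2/\partial x_{i\nu}\partial x_{j\nu}$. For the inner product $\bar\phi(\partial)f|_{X=0}$ the operator $\Delta_{ij}$ is adjoint to multiplication by $(XX^\top)_{ij}$. Hence
\begin{equation}\label{fischer}
 \text{the pluri-harmonic polynomials are the orthogonal complement of the ideal }(XX^\top).
\end{equation}
For a symmetric matrix variable $A$ of size $\hat n\ge n$ and $d\in\C$ put
\[
 \partial_{ab}=\tfrac12(1+\delta_{ab})\frac{\partial}{\partial A_{ab}},\qquad
 L^{(d)}_{ij}(A)=2d\,\partial_{ij}+4\sum_{a,b=1}^{\hat n}A_{ab}\,\partial_{ia}\partial_{jb}\qquad(1\le i,j\le n).
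\]
If $d$ is a positive integer and $\hat X\in M_{\hat n,d}$, the chain rule gives
\begin{equation}\label{chain}
 \Delta_{ij}\big(q(\hat X\hat X^\top)\big)=\big(L^{(d)}_{ij}q\big)(\hat X\hat X^\top).
\end{equation}
Observe that $L^{(d)}_{ij}(A)$ does not differentiate the $A_{ab}$ with $a,b>n$.

\begin{df}
For $d_1,d_2\in\C$ let $\Hq_{n,2v}(d_1,d_2)$ be the space of polynomials $Q$ in two symmetric $n\times n$ matrices $R,R'$ which satisfy $Q(U^\top RU,U^\top R'U)=\det(U)^{2v}Q(R,R')$ and are annihilated by all $L^{(d_1)}_{ij}(R)+L^{(d_2)}_{ij}(R')$.
\end{df}

For integers $d_1,d_2\ge n$ this is the space studied in ref.\ \cite{EI}.

We turn to vector valued forms. Let $(\rho,V_\rho)$ be the irreducible polynomial representation of $\GL_n(\C)$ attached to a partition $\rho$ with at most $n$ rows. A vector in a $\GL_n(\C)$-module has \emph{type} $\rho$ if it lies in the isotypic component of $V_\rho$. Every $V_\sigma$ occurs in the polynomials in $u\in M_{n,n}$ with the action $p(u)\mapsto p(U^\top u)$. So a form of weight $\det^{d/2}\otimes\sigma$ on the Siegel upper half space may be viewed as a function $F(Z,u)$, polynomial in $u$. An element $g\in\mathrm{Sp}(2n,\mathbb R)$ with lower blocks $C,D$ acts by
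\[
 (F|g)(Z,u)=\det(CZ+D)^{-d/2}F\big(gZ,((CZ+D)^{\top})^{-1}u\big),
\]
with one branch of $\log\det(CZ+D)$ used for all weights.

Fix $d_1,\dots,d_r\in\C$ and let $d$ be their sum. Let $\Sy=\C[R_1,\xi_1,\dots,R_r,\xi_r]$, where the $R_k$ are symmetric and the $\xi_k$ are arbitrary $n\times n$ matrices. On $\Sy$ we have the operators
\[
 L_{ij}=\sum_{k=1}^rL^{(d_k)}_{ij}\begin{pmatrix}R_k&\xi_k\\ \xi_k^\top&0\end{pmatrix},
 \qquad \pi(U)f=f(U^\top R_kU,\,U^\top\xi_k)\quad(U\in M_{n,n}).
\]
A symbol $Q\in\Sy\otimes V_\rho$ defines the differential operator
\[
 \D_Q(F_1,\dots,F_r)=Q\big(\partial_{Z_k},\tfrac12\partial/\partial u_k\big)\prod_kF_k(Z_k,u_k)\Big|_{Z_k=Z,\ u_k=0}.
\]
Every $r$-linear differential operator on $V_{\sigma_k}$-valued functions which commutes with translations has constant coefficients, and so has this form. We call $\D_Q$ \emph{covariant} if it intertwines the above actions, with parameters $d_1,\dots,d_r$, and the action of weight $\det^{d/2}\otimes\rho$. The right action of $\GL_n(\C)$ on $\xi_k$ commutes with all operators on $\Sy$ that we use, and it singles out $\sigma_k$. For a scalar valued argument one omits $\xi_k$.

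\begin{prop}\label{crit}
The operator $\D_Q$ is covariant if and only if $Q(UR_kU^\top,U\xi_k)=\rho(U)Q(R_k,\xi_k)$ for all $U$ and $L_{ij}Q=0$ for all $i,j$.
\end{prop}

This is Ibukiyama's criterion \cite{Ib99}; see also refs.\ \cite{Ba,KP}. Since we need it for all weights, we recall the proof in \S\ref{proofs}. It reduces our task to finding the elements of type $\rho$ in $\Sy$ which are annihilated by the $L_{ij}$.

\section{A closed formula for $\Hq_{n,2v}(d_1,d_2)$}\label{main}

In this section we state the closed formula. It rests on three lemmas: the Laplacians send a certain product of determinants to a total derivative, the integral of that product is a Pfaffian, and a solution is determined by one coefficient. The proofs are given in the next section.

Let $A,B,Y$ be symmetric matrices of size $\hat n\ge n$, let $m\ge1$, and put
\[
 \Phi(t)=\det\Big(1+Y\Big(\frac At+\frac B{t-1}\Big)\Big),\qquad
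 \Psi_{ij}(t)=t\,\partial_{ij}\Phi(t),
\]
where $\partial_{ij}$ acts on $A$. For $t_1,\dots,t_m\in(0,1)$ let
\[
 \Omega=\prod_{s<s'}(t_s-t_{s'})^4,\qquad w=\Omega\prod_{s=1}^mt_s^{d_1}(1-t_s)^{d_2}.
\]

\begin{lem}\label{key}
One has
\begin{equation}\label{exact}
 w\,\big(L^{(d_1)}_{ij}(A)+L^{(d_2)}_{ij}(B)\big)\prod_{s=1}^m\Phi(t_s)
 =2\sum_{s=1}^m\frac{\partial}{\partial t_s}\Big(w\,\Psi_{ij}(t_s)\prod_{s'\ne s}\Phi(t_{s'})\Big).
\end{equation}
In particular, for $\hat n=n$ and real $d_1,d_2>n-1$ the polynomial
\[
 \G_m(Y;A,B)=\frac1{m!}\int_{[0,1]^m}w\prod_s\Phi(t_s)\,dt
\]
is annihilated by all $L^{(d_1)}_{ij}(A)+L^{(d_2)}_{ij}(B)$.
\end{lem}

We specify a skew-symmetric matrix by its entries with $i<j$. Its Pfaffian is
\begin{equation}\label{pf}
 \Pf(b_{ij})_{0\le i<j<2m}=\frac1{m!}\sum\sgn(i_1,j_1,\dots,i_m,j_m)\,b_{i_1j_1}\cdots b_{i_mj_m},
\end{equation}
where the sum is over the permutations of $(0,\dots,2m-1)$ with $i_s<j_s$ for all $s$.

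\begin{lem}[de Bruijn \cite{dB}]\label{bruijn}
For differentiable functions $\phi_0,\dots,\phi_{2m-1}$ on $(0,1)$, let $W$ be the determinant whose $i$-th row is $(\phi_i(t_1),\phi_i'(t_1),\dots,\phi_i(t_m),\phi_i'(t_m))$. Then
\[
 \frac1{m!}\int_{[0,1]^m}W\prod_s\psi(t_s)\,dt=\Pf\Big(\int_0^1(\phi_i\phi_j'-\phi_j\phi_i')\,\psi\,dt\Big)
\]
for any $\psi$ for which the integrals on the right converge absolutely. For $\phi_i=t^i$, and also for $\phi_i=t^i(1-t)^{2m-1-i}$, one has $W=\Omega$.
\end{lem}

\begin{lem}\label{unique}
Let $d_1\in\C$ and let $d_2\ge n$ be an integer. If $Q\in\Hq_{n,2v}(d_1,d_2)$ and $Q(R,0)=0$, then $Q=0$.
\end{lem}

For $v\ge1$ put $N=d_1+d_2-n+4v-3$ and
\begin{align*}
 M_k&=\sum_{\alpha=0}^n(-1)^\alpha(d_1-n+\alpha+k)!\,(d_2-\alpha+4v-4-k)!\,P_\alpha\qquad(0\le k\le4v-4),\\
 \gamma&=\prod_{j=0}^{v-1}(2j+1)!\,(d_1-n+2j)!\,(d_2-n+2j)!\,\frac{N!}{(N-2j)!}.
\end{align*}

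\begin{thm}\label{closed}
Let $n,v\ge1$ and $Q_{n,2v}=\Pf\big((j-i)M_{i+j-1}\big)_{0\le i<j<2v}$.

{\rm(1)} For real $d_1,d_2>n-1$ the polynomial $Q_{n,2v}$ lies in $\Hq_{n,2v}(d_1,d_2)$. The coefficient of $P_0^{a_0}\cdots P_n^{a_n}=P_{\alpha_1}\cdots P_{\alpha_v}$ in it is
\begin{multline*}
 C(a)=\frac{(-1)^{\alpha_1+\dots+\alpha_v}}{a_0!\cdots a_n!}\sum\sgn(i_1,j_1,\dots,i_v,j_v)\\
 \times\prod_{s=1}^v(j_s-i_s)\,(d_1-n+\alpha_s+i_s+j_s-1)!\,(d_2-\alpha_s+4v-3-i_s-j_s)!,
\end{multline*}
summed as in \eqref{pf}. Every $C(a)$ is non-zero and has the sign $(-1)^{\alpha_1+\dots+\alpha_v}$.

{\rm(2)} The quotient $Q^*_{n,2v}=Q_{n,2v}/\gamma$ is a polynomial in $d_1,d_2$ and lies in $\Hq_{n,2v}(d_1,d_2)$ for all $d_1,d_2\in\C$. Its coefficients of $P_0^v$ and $P_n^v$ are
\[
 \prod_{j=0}^{v-1}(d_2-n+2j+1)_n\qquad\text{and}\qquad(-1)^{nv}\prod_{j=0}^{v-1}(d_1-n+2j+1)_n .
\]

{\rm(3)} If at least one of $d_1,d_2$ is an integer $\ge n$, then $Q^*_{n,2v}$ is a basis of $\Hq_{n,2v}(d_1,d_2)$.
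\end{thm}

By (3), the numbers in (1) are the solution, unique up to a common factor, of the recursion of Eholzer and Ibukiyama. Part (3) also covers the case raised in their last section, in which $d_1+d_2\ge2n$ and one of the two integers is less than $n$.

\section{Proofs}\label{proofs}

This section supplies the proofs of the statements in \S\ref{basics} and \S\ref{main}.

\subsection{Proof of Proposition \ref{crit}}

Covariance can be tested on the Lie algebra, which acts by differential operators with polynomial coefficients. The operator $\D_Q$ commutes with translations. It sends
\[
 E=\prod_k\exp\big(\tr R_kZ_k+2\tr\xi_k^\top u_k\big)
\]
to $Q\exp\tr(R_1+\dots+R_r)Z$. Testing on $E$ shows that the first condition is equivalent to covariance under the block diagonal matrices. Assume that it holds.

Let $\theta_C$ be the infinitesimal action of $\left(\begin{smallmatrix}0&0\\C&0\end{smallmatrix}\right)$, for symmetric $C$. Its commutator with a translation is block diagonal. So $\D_Q\theta_C-\theta_C\D_Q$ commutes with translations, and it vanishes if and only if its value on $E$ vanishes at $Z=0$. The term $\theta_C\D_QE$ is zero at $Z=0$. For the other term we have
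\[
 \theta_CE=-\sum_k\tr\Big(\frac{d_k}2CZ_k+R_kZ_kCZ_k+2\xi_k^\top Z_kCu_k\Big)E=-\frac14\sum_{i,j}C_{ij}L_{ij}E,
\]
with $L_{ij}$ acting on the $R_k,\xi_k$. Thus $\D_Q\theta_CE$ equals $-\frac14\sum C_{ij}L_{ij}Q$ at $Z=0$. \qed

\subsection{Proof of Lemmas \ref{key}--\ref{unique} and Theorem \ref{closed}}

\begin{proof}[Proof of Lemma \ref{key}]
It suffices to prove \eqref{exact} for generic $A,B,Y$. Write $x=1/t$, $y=1/(t-1)$ and $G=(Y^{-1}+xA+yB)^{-1}$, a symmetric matrix. The derivatives with respect to $A$ are
\[
 \partial_{ab}\Phi=x\,\Phi\,G_{ab},\qquad \partial_{ia}G_{jb}=-\frac x2(G_{ij}G_{ab}+G_{ja}G_{ib}).
\]
Hence $\Psi_{ij}=\Phi G_{ij}$, and, treating $x$ and $y$ as independent,
\[
 4\sum_{a,b}A_{ab}\partial_{ia}\partial_{jb}\Phi=2x^2\Phi\big((GAG)_{ij}-G_{ij}\tr AG\big)=-2x^2\frac{\partial\Psi_{ij}}{\partial x}.
\]
The same holds with $B,y$ in place of $A,x$. Let $L$ be the operator on the left of \eqref{exact}. Since $d/dt=-x^2\partial_x-y^2\partial_y$, we obtain
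\begin{equation}\label{one}
 L\Phi(t)=2\Big(\frac d{dt}+\frac{d_1}t+\frac{d_2}{t-1}\Big)\Psi_{ij}(t).
\end{equation}

Let a subscript $s$ denote the value at $t_s$. When $L$ is applied to $\prod\Phi_s$, each pair $s<s'$ gives a mixed term. It is the product of the remaining factors with
\[
 4\Phi_s\Phi_{s'}\,(J+J^\top)_{ij},\qquad J=G_s(x_sx_{s'}A+y_sy_{s'}B)G_{s'}.
\]
Now $x_sx_{s'}=(x_{s'}-x_s)/(t_s-t_{s'})$, and likewise for $y$. Therefore
\[
 J=\frac{G_s(G_{s'}^{-1}-G_s^{-1})G_{s'}}{t_s-t_{s'}}=\frac{G_s-G_{s'}}{t_s-t_{s'}}.
\]
Together with \eqref{one} this gives
\[
 L\prod_s\Phi_s=2\sum_s\Big(\frac\partial{\partial t_s}+\frac{d_1}{t_s}+\frac{d_2}{t_s-1}+\sum_{s'\ne s}\frac4{t_s-t_{s'}}\Big)\Psi_{ij}(t_s)\prod_{s'\ne s}\Phi_{s'} .
\]
The operator in brackets is $w^{-1}\circ\partial/\partial t_s\circ w$, which proves \eqref{exact}.

If $\hat n=n$, then $\Phi$ and $\Psi_{ij}$ are polynomials in $x,y$ of degree at most $n$ and $n-1$, respectively. So for $d_1,d_2>n-1$ every term of \eqref{exact} is integrable, and $w\Psi_{ij}(t_s)$ vanishes at $t_s=0$ and $t_s=1$. The integral of the right-hand side is therefore zero.
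\end{proof}

\begin{proof}[Proof of Lemma \ref{bruijn}]
Expand $W$ by Laplace's rule along the $m$ pairs of columns, integrate, and compare with \eqref{pf}. The determinant $W$ is the limit of $\det(\phi_i(z_b))/\prod_s(z_{2s}-z_{2s-1})$ as $z_{2s-1},z_{2s}\to t_s$. For $\phi_i=t^i$ Vandermonde's formula gives $W=\Omega$. The second family arises from the first by a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Suppose $Q\ne0$, and let $Q_e$ be its non-zero part of lowest degree $e\ge1$ in $R'$. The terms of degree $e-1$ in the differential equations give $L^{(d_2)}_{ij}(R')Q_e=0$. For fixed $R$ the polynomial $Q_e(R,XX^\top)$ on $M_{n,d_2}$ is then pluri-harmonic and lies in the ideal $(XX^\top)$. It vanishes by \eqref{fischer}. As $d_2\ge n$, every symmetric matrix has the form $XX^\top$. So $Q_e=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
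(1) The part of $\G_v(Y;R,R')$ of degree $nv$ in $Y$ is $\det(Y)^vI$, where
\[
 I=\frac1{v!}\int_{[0,1]^v}\Omega\prod_s\psi(t_s)\,dt,\qquad
 \psi(t)=\sum_{\alpha=0}^n(-1)^\alpha t^{d_1-n+\alpha}(1-t)^{d_2-\alpha}P_\alpha .
\]
Since $I$ is a form of degree $v$ in the $P_\alpha$, Lemma \ref{key} shows that $I\in\Hq_{n,2v}(d_1,d_2)$. Apply Lemma \ref{bruijn} with $\phi_i=t^i(1-t)^{2v-1-i}$. Here
\[
 \phi_i\phi_j'-\phi_j\phi_i'=(j-i)\,t^{i+j-1}(1-t)^{4v-3-i-j}.
\]
By Euler's beta integral the entries of the Pfaffian are $(j-i)M_{i+j-1}/N!$. Thus $Q_{n,2v}=(N!)^vI$. The formula for $C(a)$ follows from \eqref{pf}, because the $v!/(a_0!\cdots a_n!)$ orderings of $\alpha_1,\dots,\alpha_v$ contribute equally. The integral gives the second expression
\begin{equation}\label{Cint}
 C(a)=\frac{(-1)^{\alpha_1+\dots+\alpha_v}(N!)^v}{a_0!\cdots a_n!}\int_{[0,1]^v}\Omega\prod_st_s^{d_1-n+\alpha_s}(1-t_s)^{d_2-\alpha_s}\,dt,
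\end{equation}
from which the sign can be read off.

(2) Selberg's formula \cite{Se} states that, for $x,y>-1$,
\[
 \int_{[0,1]^v}\Omega\prod_st_s^x(1-t_s)^y\,dt=v!\prod_{j=0}^{v-1}\frac{(2j+1)!\,(x+2j)!\,(y+2j)!}{(x+y+2v+2j-1)!}.
\]
Inserting it into \eqref{Cint} gives the two stated coefficients.

Each $M_k/((d_1-n)!\,(d_2-n)!)$ is a polynomial in $d_1,d_2$. So $Q^*_{n,2v}$ is a rational function of $d_1,d_2$, with poles at most along lines on which $d_1$, $d_2$ or $d_1+d_2$ is constant. By (1) it satisfies the differential equations identically. Suppose it has a pole of order $e\ge1$ along a line $\ell=0$ on which $d_2$ is not constant. Then $\ell^eQ^*_{n,2v}$ is regular and non-zero at all but finitely many points of the line, and we may choose such a point with $d_2$ an integer $\ge n$. The value there is a non-zero element of $\Hq_{n,2v}(d_1,d_2)$. It vanishes for $R'=0$, since the coefficient of $P_0^v$ in $Q^*_{n,2v}$ has no pole. This contradicts Lemma \ref{unique}. The lines on which $d_2$ is constant are excluded by exchanging the two arguments.

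(3) By symmetry let $d_2\ge n$ be an integer. For $Q\in\Hq_{n,2v}(d_1,d_2)$ the polynomial $Q(R,0)$ is a multiple of $\det(R)^v$. So the dimension is at most one by Lemma \ref{unique}. By (2) the coefficient of $P_0^v$ in $Q^*_{n,2v}$ is non-zero.
\end{proof}

\section{Some special cases}\label{examples}

We write out the three smallest Pfaffians. In each case $n$ is arbitrary and $M_k$ is formed with the corresponding $v$.

\subsection{The case $2v=2$}
Here $Q_{n,2}=M_0=\sum_\alpha(-1)^\alpha(d_1-n+\alpha)!\,(d_2-\alpha)!\,P_\alpha$, which is proportional to the formula in \S5.1 of ref.\ \cite{EI}. For general $v$ the entry $M_k$ is this polynomial with the parameters $(d_1+k,\,d_2+4v-4-k)$.

\subsection{The case $2v=4$}
We find
\[
 Q_{n,4}=M_0M_4-4M_1M_3+3M_2^2,
\]
the quadratic invariant of a binary quartic. By uniqueness this is another form of Zagier's solution. For $n=d_1=d_2=2$, for instance, both are multiples of
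\[
 8P_0^2-24P_0P_1+156P_0P_2+3P_1^2-24P_1P_2+8P_2^2 .
\]

\subsection{The case $2v=6$}
This is the first case not solved in ref.\ \cite{EI}. We obtain the cubic invariant of a binary octic:
\begin{align*}
 Q_{n,6}={}&M_0M_4M_8-4(M_0M_5M_7+M_1M_3M_8)+3(M_0M_6^2+M_2^2M_8)+12M_1M_4M_7\\
 &-8(M_1M_5M_6+M_2M_3M_7)-22M_2M_4M_6+24(M_2M_5^2+M_3^2M_6)\\
 &-36M_3M_4M_5+15M_4^3 .
\end{align*}

\section{Vector valued and multilinear operators}\label{vector}

So far we have used only the top degree in $Y$ of Lemma \ref{key}. The lower degrees give the vector valued operators on two scalar valued forms. A special choice of $Y$ then gives the general case.

\subsection{Two scalar valued arguments}

Let $d_1,d_2\ge n$ and write $\det(1+xYR+yYR')=\sum b_{p,q}\,x^py^q$. Lemma \ref{bruijn} with $\phi_i=t^i$ gives
\[
 \G_m(Y;R,R')=\Pf\Big((j-i)\sum_{p,q}(-1)^q\frac{(d_1-p+i+j-1)!\,(d_2-q)!}{(d_1+d_2-p-q+i+j)!}\,b_{p,q}\Big)_{0\le i<j<2m}.
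\]
For a partition $\lambda$ with at most $n$ rows, let $\delta_\lambda$ be the product of the leading principal minors whose sizes are the column lengths of $\lambda$. It is classical that the polynomials in a symmetric matrix form the multiplicity free module $\bigoplus_\lambda V_{2\lambda}$, with highest weight vectors $\delta_\lambda$.

\begin{prop}\label{two}
For $m\ge\lambda_1$ the polynomial $Q_\lambda=\delta_\lambda(\partial_Y)\G_m(Y;R,R')|_{Y=0}$ is a non-zero highest weight vector of weight $2\lambda$, annihilated by all $L_{ij}$.
\end{prop}

\begin{proof}
Lemma \ref{key} gives $L_{ij}Q_\lambda=0$. Since $\G_m(Y;U^\top RU,U^\top R'U)=\G_m(UYU^\top;R,R')$, the map $\phi\mapsto\phi(\partial_Y)\G_m|_{Y=0}$ is $\GL_n(\C)$-equivariant. It remains to show $Q_\lambda\ne0$. By the Cauchy--Binet formula, $\prod_s\det(1+YR/t_s)$ is a combination with positive coefficients of all terms $\mu(Y)\mu(R)$, where $\mu$ is a product of $m$ minors, empty minors allowed. So $\delta_\lambda(\partial_R)Q_\lambda(R,0)$ is a combination with positive coefficients of the real squares $(\delta_\lambda(\partial)\mu|_0)^2$. The term $\mu=\delta_\lambda$ occurs and is positive.
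\end{proof}

\subsection{The general case}

Let $r\ge1$ and $d_1,\dots,d_r\in\C$ be arbitrary, with sum $d$. Let $\Sy_\rho$ be the finite dimensional space of elements of type $\rho$ in $\Sy$, and let $\Hq_\rho\subset\Sy_\rho$ be the common kernel of the $L_{ij}$. We give a closed formula for a projection of $\Sy_\rho$ onto $\Hq_\rho$.

Harmonic projections are known in other forms: as extremal projectors \cite{AST}, worked out for $n=2$ in ref.\ \cite{DER}, and as products in the Brauer algebra \cite{BGH}. The related operators for restriction to diagonal blocks have a recursively defined generating series \cite{Ib20}. The kernel below was suggested by writing the extremal projector of $\mathfrak{sl}_2$ as a beta integral.

Let $R,S$ be symmetric and $T$ arbitrary $n\times n$ matrices of variables. To $k\in\C[R,T,S]$ we attach an operator $k^\natural$ on $\Sy$, linearly in $k$. For $k=k_1(R)k_2(T)k_3(S)$ it is
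\[
 k^\natural f=k_1(R_1+\dots+R_r)\cdot k_2(\partial/\partial U)\,\pi(U)\,k_3(L)f\,\big|_{U=0}.
\]
(The $L_{ij}$ commute, as the first step of the proof below shows.) Define $e_{p,q}\in\C[R,T,S]$ by
\[
 \det\left(1+x\begin{pmatrix}T&R\\yS&T^\top\end{pmatrix}\right)=\sum_{p,q}e_{p,q}\,x^py^q .
\]
Choose $m\ge1$ with $2m\ge\rho_1$. Let $c_1\ge\dots\ge c_{2m}\ge0$ be the column lengths of $\rho$, let $h=c_1+c_2$, and let $H_\rho$ be the product of the hook lengths of $\rho$. Put
\begin{align*}
 K&=\Pf\Big((j-i)\sum_{p\le h}\sum_q\frac{q!}{(d-p+i+j)_{q+1}}\,e_{p,q}\Big)_{0\le i<j<2m},\\
 \kappa&=H_\rho\prod_{1\le i<j\le2m}\frac{c_i-c_j+j-i}{d-c_i-c_j+i+j-2}.
\end{align*}

\begin{thm}\label{proj}
Suppose that $d$ is not an integer less than $h$. Then $\Pi=\kappa^{-1}K^\natural$ is a projection of $\Sy_\rho$ onto $\Hq_\rho$. Its kernel consists of the elements of $\Sy_\rho$ in the ideal generated by the entries of $R_1+\dots+R_r$. In particular, $\Pi$ maps the elements of $\Sy_\rho$ which do not involve $R_r$ isomorphically and $\GL_n(\C)$-equivariantly onto $\Hq_\rho$.
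\end{thm}

Since $h\le2n$, the hypothesis holds for every $\rho$ when $d\ge2n$. Nothing is assumed about the individual $d_k$ or $\sigma_k$.

\begin{proof}
\emph{Reduction to large integers.}
For integers $d_k\ge2n$ choose $E_k,E_k'\in M_{n,d_k}$ with $E_kE_k^\top=E_k'E_k'^\top=0$ and $E_k'E_k^\top=1$. Write $X=(X_1,\dots,X_r)\in M_{n,d}$ and substitute $R_k=X_kX_k^\top$, $\xi_k=X_kE_k^\top$. Every value $(R_k,\xi_k)$ with invertible $\xi_k$ is attained, at $X_k=\xi_kE_k'+\frac12R_k(\xi_k^\top)^{-1}E_k$. So this embeds $\Sy$ into $\C[M_{n,d}]$. It turns $L_{ij}$ into $\Delta_{ij}$ by \eqref{chain}, $\sum R_k$ into $XX^\top$, and $\pi(U)f$ into $f(U^\top X)$. In particular the $L_{ij}$ commute for these $d_k$, and hence for all $d_k$.

Conjugation by a scalar in one block shows that $e_{p,q}$ has degree $q$ in $R$ as well as in $S$. Hence $K_0:=K|_{R=0}=K|_{S=0}$ depends only on $T$. Let $\mathfrak r$ be the ideal in the theorem. We claim that
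\begin{equation}\label{three}
 \text{(a) } L_{ij}K^\natural=0\ \text{ on }\Sy_\rho,\qquad
 \text{(b) } K_0^\natural=\kappa\ \text{ on }\Sy_\rho,\qquad
 \text{(c) } K^\natural=0\ \text{ on }\Sy_\rho\cap\mathfrak r,
\end{equation}
and that $K^\natural$ preserves $\Sy_\rho$. By (b) we have $\Pi f\equiv f$ modulo $\mathfrak r$ for all $f\in\Sy_\rho$, and $\Pi f=f$ for $f\in\Hq_\rho$. So the claims imply the theorem. They are identities between rational functions of $d_1,\dots,d_r$. Under our hypothesis $K$ and $\kappa$ are regular and $\kappa\ne0$. It is therefore enough to prove the claims for integers $d_k\ge2n$, which we assume from now on.

By the chain rule the operator $k^\natural$ now takes the form
\begin{equation}\label{nat}
 (k^\natural f)(X)=k\big(XX^\top,\,X\partial_\eta^\top,\,\partial_\eta\partial_\eta^\top\big)f(\eta)\big|_{\eta=0}\qquad(\eta\in M_{n,d}).
\end{equation}
With $A=\left(\begin{smallmatrix}R&T\\T^\top&S\end{smallmatrix}\right)$, formula \eqref{chain} gives
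\begin{equation}\label{inter}
 L_{ij}\,k^\natural=\big(L^{(d)}_{ij}(A)k\big)^\natural .
\end{equation}

\emph{Removing the restriction $p\le h$.}
Let $\GL_n(\C)$ act on $\C[R,T,S]$ through $(R,T,S)\mapsto(R,TU,U^\top SU)$. Polynomials of different types are orthogonal for the pairing $\phi(\partial)f|_0$. So \eqref{nat} shows that
\begin{equation}\label{types}
 k^\natural=0\ \text{ on }\Sy_\rho\quad\text{if $k$ has no component of type $\rho$.}
\end{equation}
The action multiplies the matrix defining the $e_{p,q}$ by $\diag(1,U^\top)$ on the left and by $\diag(U,1)$ on the right. A principal minor of size $p$ uses $a$ of the first $n$ columns and $p-a$ of the last $n$ rows, for some $a$. By Cauchy--Binet it lies in a quotient of $\Lambda^a\C^n\otimes\Lambda^{p-a}\C^n$. So all types occurring in $e_{p,q}$ are diagrams with $p$ boxes and at most two columns. By the Littlewood--Richardson rule, every type occurring in a multiple of $e_{p,q}$ contains such a diagram. For $p>h$ it therefore differs from $\rho$. By \eqref{types} we may replace $K$ by the Pfaffian $\tilde K$ in which all $p$ are admitted.

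\emph{Proof of {\rm(a)}.}
Use \eqref{exact} with $\hat n=2n$, the above $A$, the parameters $(d,0)$, and
\[
 B=0,\qquad Y=\begin{pmatrix}S&1\\1&0\end{pmatrix}.
\]
The operator $L^{(0)}_{ij}(B)$ contributes nothing at $B=0$. The dependence of $Y$ on $S$ is harmless because $L^{(d)}_{ij}(A)$ does not differentiate $S$. From $Y^{-1}=\left(\begin{smallmatrix}0&1\\1&-S\end{smallmatrix}\right)$ and $\det Y=(-1)^n$ we get
\[
 \Phi(t)=\det\begin{pmatrix}1+T/t&R/t\\(1-t)S/t&1+T^\top/t\end{pmatrix}=\sum_{p,q}e_{p,q}\,t^{-p}(1-t)^q .
\]
Lemma \ref{bruijn} with $\phi_i=t^i$ now gives
\begin{equation}\label{Kint}
 \tilde K=\frac1{m!}\int_{[0,1]^m}\Omega\prod_st_s^d\,\Phi(t_s)\,dt .
\end{equation}
The function $t^d\Psi_{ij}(t)=t^{d+1}\partial_{ij}\Phi(t)$ vanishes at $t=0$, since $p\le2n\le d$. It vanishes at $t=1$, since $\Phi(1)=\det(1+T)^2$ does not depend on $R$. So integrating \eqref{exact} gives $L^{(d)}_{ij}(A)\tilde K=0$, and (a) follows from \eqref{inter}.

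\emph{Proof of {\rm(b)}.}
Let $s_\tau(T)$ be the character of $V_\tau$ and $\tau'$ the conjugate partition. We use two standard expansions (Chapter I of ref.\ \cite{Ma}):
\[
 e^{\tr T}=\sum_\tau\frac{s_\tau(T)}{H_\tau},\qquad
 \prod_s\det(1+T/t_s)^2=\sum_\tau s_\tau(T)\,s_{\tau'}(t_1^{-1},t_1^{-1},\dots,t_m^{-1},t_m^{-1}).
\]
By \eqref{types}, $s_\tau^\natural=0$ on $\Sy_\rho$ for $\tau\ne\rho$. By Taylor's formula $(e^{\tr T})^\natural f=\pi(1)f=f$, so $s_\rho^\natural=H_\rho$ on $\Sy_\rho$. Setting $R=0$ in \eqref{Kint}, we see that $K_0^\natural$ acts on $\Sy_\rho$ as the scalar
\[
 \frac{H_\rho}{m!}\int_{[0,1]^m}\Omega\;s_{\rho'}(t_1^{-1},t_1^{-1},\dots,t_m^{-1},t_m^{-1})\prod_st_s^d\,dt .
\]
Put $l_i=d/2+i-1-c_i$ for $1\le i\le2m$. The bialternant formula for Schur functions reads
\[
 s_{\rho'}(z_1^{-1},\dots,z_{2m}^{-1})\prod_bz_b^{d/2}\prod_{a<b}(z_b-z_a)=\det(z_b^{l_i}).
\]
Letting $z_{2s-1},z_{2s}\to t_s$ shows that the integrand is the determinant $W$ of Lemma \ref{bruijn} for the functions $t^{l_i}$. So the scalar is
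\[
 H_\rho\Pf\Big(\frac{l_j-l_i}{l_j+l_i}\Big)=H_\rho\prod_{i<j}\frac{l_j-l_i}{l_j+l_i}=\kappa,
\]
where the first equality is Schur's Pfaffian identity (see \S III.8 of ref.\ \cite{Ma}).

\emph{Proof of {\rm(c)}.}
By (a) and (b), $\Pi f$ is pluri-harmonic and congruent to $f$ modulo $(XX^\top)$. By \eqref{fischer} it is the orthogonal projection of $f$ onto the pluri-harmonic polynomials. This projection is $\GL_n(\C)$-equivariant and vanishes on $(XX^\top)$. So $\Pi$ preserves $\Sy_\rho$ and (c) holds.
\end{proof}

M.\ Kashiwara and M.\ Vergne \cite{KV} showed that non-zero pluri-harmonic polynomials of type $\rho$ on $M_{n,d}$ exist if and only if $c_1+c_2\le d$. For a positive integer $d$ this is exactly our hypothesis. The following statement therefore accounts for all pluri-harmonic polynomials, with no condition on $n$ and $d$.

\begin{cor}\label{all}
Let $n,d\ge1$ be integers and $c_1+c_2\le d$. Then $\kappa^{-1}K^\natural$, defined by \eqref{nat}, is the orthogonal projection of the polynomials of type $\rho$ on $M_{n,d}$ onto the pluri-harmonic ones.
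\end{cor}

\begin{proof}
Take $r=d$ and all $d_k=1$. Let $\Sy'\subset\Sy$ consist of the polynomials of degree at most one in each $\xi_k$. Substitute $R_k=x_kx_k^\top$ and $\xi_k=(x_k,0,\dots,0)$, where $x_k$ is the $k$-th column of $X$. This maps $\Sy'$ onto $\C[M_{n,d}]$, commutes with $\pi$, and sends $\sum R_k$ to $XX^\top$. The lower right block in \eqref{chain} multiplies only second derivatives in $\xi_k$, which vanish on $\Sy'$. So the substitution also turns $L_{ij}$ into $\Delta_{ij}$. By Theorem \ref{proj}, $\kappa^{-1}K^\natural f$ is pluri-harmonic and congruent to $f$ modulo $(XX^\top)$. Now apply \eqref{fischer}.
\end{proof}

As a check, take $n=1$, $d=2$, $\rho=(4)$ and $m=2$. Then $\kappa=4!/30$, and the part of $K$ of degree four is $(8T^4-8T^2RS+R^2S^2)/240$, a multiple of the homogenised fourth Chebyshev polynomial.

For two scalar valued arguments, Theorem \ref{proj} identifies $\Hq_\rho$ with the part of type $\rho$ in $\C[R_1]=\bigoplus V_{2\lambda}$. So for $d_1,d_2\ge n$ the operators of Proposition \ref{two} are, up to scalars, all the covariant ones. It also follows that $Q^*_{n,2v}$ is a basis of $\Hq_{n,2v}(d_1,d_2)$ for all complex $d_1,d_2$ whose sum is not an integer less than $2n$. Indeed, the dimension is then one, and one of the two coefficients in Theorem \ref{closed}(2) is non-zero.

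\section{Conclusion}\label{conclusion}

We have solved the recursion of Eholzer and Ibukiyama for all $n$ and $v$ (Theorem \ref{closed}). We have also given a Pfaffian formula for the vector valued and multilinear operators (Theorem \ref{proj}), which reaches every pluri-harmonic polynomial (Corollary \ref{all}). Three points are not settled here.

Firstly, Theorem \ref{proj} says nothing when $d$ is an integer less than $c_1+c_2$. Covariant operators can exist in that case although they do not come from non-zero pluri-harmonic polynomials. The symbols $P_0$ and $P_n$ for $d_1=d_2=n-1$, noted in ref.\ \cite{EI}, are examples; for $n=1$ see ref.\ \cite{KP}.

Secondly, F.\ Dunn \cite{Du} has studied the corresponding operators for Hermitian modular forms. We expect the method to apply there, with the square of the Vandermonde determinant in place of $\Omega$ and Hankel determinants in place of Pfaffians.

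Finally, for congruences between modular forms one would like to know the greatest common divisor of the $C(a)$ for given integers $d_1,d_2$. Theorem \ref{closed}(2) removes the common factor of the $C(a)$ as functions of the weights, but does not answer this arithmetic question.

\end{document}
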